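\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ra}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Projective Linear Groups and Free Loop Spaces]{Cohomology of Finite Projective Linear Groups and Free Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n$ and every $q\equiv 1 \bmod \ell^2$, the mod $\ell$ cohomology of $\PGL_n(\F_q)$ is isomorphic to that of the free loop space of $BPU(n)$, as a module over $H^*(BPU(n))$. For $\ell=2$ this is the full range of a question of Tezuka. For $\ell$ odd and $n$ divisible by $\ell^2$, we show that the Grodal--Lahtinen fundamental class, which provides the isomorphism, does not exist when $\ell$ divides $q-1$ exactly once.
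\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split connected reductive group over $\Z$ with compact form $K$, let $\ell$ be a prime, and let $q$ be a prime power with $q\equiv 1\bmod \ell$. For $G=\GL_n$, Quillen's calculation \cite{quillenGL} shows that the finite group $G(\F_q)$ has the same cohomology as the free loop space of $BK$,
$$H^*(BG(\F_q);\F_\ell)\cong H^*(LBK;\F_\ell).$$
Tezuka \cite{tezuka} asked whether there is such an isomorphism for every $G$, assuming that $q\equiv 1\bmod 4$ if $\ell=2$. Grodal and Lahtinen \cite{gl} put the question in a structured form. They made the left-hand side a module over the string topology algebra of $LBK$, proved that this module is free of rank one exactly when $G(\F_q)$ has a \emph{fundamental class}, and raised the question whether such a class always exists. We recall the definition in \S\ref{sec:loop}.

The basic family with torsion in the fundamental group is $G=\PGL_n$. Here neither side of the proposed isomorphism has been calculated for general $n$, and the exponent of $\pi_1(K)$ is unbounded. We show that a single congruence nevertheless serves for all $n$.

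\begin{thm}\label{thm:exist}
Let $G$ be the quotient of $\GL_{n_1}\times\dots\times\GL_{n_r}$ by a central subtorus, for instance $G=\PGL_n$. If $q\equiv 1\bmod \ell^2$, then $G(\F_q)$ has a fundamental class, and there is an isomorphism
$$H^*(BG(\F_q);\F_\ell)\cong H^*(LBK;\F_\ell)$$
of graded modules over $H^*(BK;\F_\ell)$.
\end{thm}

The groups in the theorem are the split reductive groups with connected center whose simple factors are all of type $A$. For these groups and $\ell=2$, the theorem settles the module form of Tezuka's question. At every prime it shows that the mod $\ell$ Betti numbers of $\PGL_n(\F_q)$ are the same for all $q\equiv 1\bmod\ell^2$, and that $H^*(BPU(n);\F_\ell)$ is a direct summand of the cohomology of each of these finite groups. For odd $\ell$ our congruence is stronger than Tezuka's, and the second theorem shows that it cannot be relaxed.

\begin{thm}\label{thm:sharp}
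Let $\ell$ be odd, let $n$ be divisible by $\ell^2$, and let $q\equiv 1\bmod\ell$. Then $\PGL_n(\F_q)$ has a fundamental class if and only if $q\equiv 1\bmod\ell^2$.
\end{thm}

For example, $\PGL_9(\F_4)$ has no fundamental class at the prime $3$, while $\PGL_n(\F_{19})$ has one for every $n$. Under Tezuka's hypothesis on $q$, the two theorems together say that all the groups $\PGL_n(\F_q)$ have fundamental classes precisely when $\ell^2$ divides $q-1$. Three things are not proved here. We do not claim that the isomorphism of Theorem~\ref{thm:exist} preserves cup products. Theorem~\ref{thm:sharp} excludes an isomorphism of string topology modules, but not an abstract isomorphism of graded vector spaces. And we leave undecided the case where an odd prime $\ell$ divides each of $n$ and $q-1$ exactly once.

Earlier positive results concern groups for which $H^*(BK;\F_\ell)$ is a polynomial ring, and certain simply connected groups; see Kishimoto and Kono \cite{kk} and Grodal and Lahtinen \cite{gl}. For a general group, Kameko \cite{kameko} obtains an additive isomorphism after passing to an extension of $\F_q$ whose degree depends on $G$.

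Both proofs take place in the category of complexes parametrized by a space. A fundamental class amounts to a section, in fiberwise homology, of the twisted loop fibration. By a transfer, it is enough to find such a section for a torus bundle with fiber $U(1)^n/U(1)$ over the classifying space of a monomial group. We express the chains on this bundle through the $n$-th tensor power of a complex $Q(x)$ with two cells, and we show in \S\ref{sec:Q} that $Q(x)$ has a cyclically symmetric comultiplication when the class $x$ lifts modulo $\ell^2$. This comultiplication can be iterated without further loss, which is why the congruence does not depend on $n$. Killing an obstruction by pulling it back into a filtration where it must vanish is a device familiar from Burklund's work on Moore spectra \cite{burklund}. For Theorem~\ref{thm:sharp} we pass to the centralizer of an elementary abelian subgroup, where a Steenrod operation produces a polynomial identity that cannot hold.

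Throughout, $k=\F_\ell$, and homology and cohomology have coefficients in $k$ unless others are displayed. Complexes are graded homologically. Fibers and pullbacks of spaces are meant in the homotopy sense. We write $c=q-1$, we identify the group $\mu_c$ of complex $c$-th roots of unity with $\Z/c$, and for a compact torus $T$ we write $T[c]$ for its $c$-torsion subgroup. The mod $\ell$ Bockstein is denoted $\beta$.

\section{Parametrized Complexes}\label{sec:param}

We collect the formal properties of fiberwise homology that we need. General references are \cite{ms} and \cite{abg}.

For a space $B$, let $\D_B$ be the symmetric monoidal stable $\infty$-category of functors from $B$ to the derived $\infty$-category of $k$. Its unit is the constant functor $k_B$, and for $F\in\D_B$ we put $H^i(B;F)=[k_B,F[i]]$. A map $f\colon E\to B$ gives a pullback functor $f^*$ with left adjoint $f_!$ and right adjoint $f_*$. The two adjoints are computed by taking homology and cohomology of the fibers, and they commute with base change. We put
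$$C(f)=f_!k_E,$$
and we write $\epsilon\colon C(f)\to k_B$ for the augmentation.

\begin{defn}
A homology section of $f\colon E\to B$ is a morphism $s\colon k_B\to C(f)$ with $\epsilon s\simeq\id$.
\end{defn}

If $B$ is connected, then $[k_B,k_B]=k$. In that case a homology section exists as soon as there is a morphism $s$ for which $\epsilon s$ is nonzero at one point.

\begin{lem}\label{lem:formal}
Let $g\colon E'\to E$ and $f\colon E\to B$ be maps.
\begin{itemize}
\item[(1)] If $f$ has a homology section, so does every base change of $f$.
\item[(2)] If $f$ and $g$ have homology sections, so does $fg$. If $fg$ has one, so does $f$.
\item[(3)] If $B$ is connected, and the fiber of $f$ has finite-dimensional homology and Euler characteristic prime to $\ell$, then $f$ has a homology section.
\item[(4)] If $B$ is simply connected and $g$ is a homology isomorphism, then $C(fg)\to C(f)$ is an equivalence.
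\end{itemize}
\end{lem}

\begin{proof}
Part (1) is base change for $f_!$. Part (2) holds because the augmentation of $C(fg)$ is the composite $f_!C(g)\to f_!k_E\to k_B$. In (3) the coalgebra $C(f)$ is dualizable. The trace of its diagonal is the Becker--Gottlieb transfer $k_B\to C(f)$ \cite{bg}, whose composite with $\epsilon$ is the Euler characteristic. In (4) the cone is bounded below and has zero homology over $B$. If it were nonzero, its lowest homology would be a constant local system and would survive in its homology over $B$.
\end{proof}

A class $y\in H^i(E)$ is a morphism $C(f)\to k_B[i]$. Hence a homology section $s$ defines a map
\begin{equation}\label{eq:int}
\textstyle\int\colon H^*(E)\ra H^*(B),\qquad \int y=y\circ s.
\end{equation}
This map is $H^*(B)$-linear, sends $1$ to $1$, and commutes with base change.

Let $Y\to B$ be a finite covering. For $F\in\D_Y$ we write $\bigotimes_{Y/B}F$ for the object of $\D_B$ whose value at $b$ is $\bigotimes_{y\in Y_b}F_y$. For a map $h\colon S\to Y$ we define the fiberwise product $\prod_{Y/B}h$ in the same way. Since chains form a symmetric monoidal functor,
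\begin{equation}\label{eq:kunneth}
C\Big(\prod_{Y/B}h\Big)\simeq\bigotimes_{Y/B}C(h).
\end{equation}

The next lemma is a form of the localization theorem of Borel and Quillen \cite{quillenSpec}. We write $M_{hH}$ for the Borel construction of an $H$-space $M$.

\begin{lem}\label{lem:local}
Let a compact Lie group $H$ act smoothly on a closed manifold $M$, and suppose that $M_{hH}\to BH$ has a homology section. If $E$ is a central elementary abelian $\ell$-subgroup of $H$, then $(M^E)_{hH}\to BH$ has a homology section. Moreover, every elementary abelian $\ell$-subgroup of $H$ has a fixed point in $M$.
\end{lem}

\begin{proof}
Pull back along the multiplication $E\times H\to H$ to obtain morphisms
$$C_*(M^E)\ra C_*(M)\ra k$$
in $\D_{BE\times BH}$. The second has a right inverse. The composite is pulled back along the projection $p\colon BE\times BH\to BH$, because $E$ acts trivially on $M^E$.

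Let $e\in H^*(BE)$ be the product of the first Chern classes of the nontrivial characters of $E$, and put $\Phi(F)=(p_*F)[e^{-1}]$. The pair $(M,M^E)$ has finitely many $E$-cells, each of type $E/E'$ with $E'$ proper, and $e$ restricts to zero on every such $E'$. Thus $\Phi C_*(M^E)\to\Phi C_*(M)$ is an equivalence. Since $M^E$ has finite-dimensional homology, $\Phi C_*(M^E)\simeq C_*(M^E)\otimes R$, where $R$ is the constant complex $C^*(BE)[e^{-1}]$. Therefore
$$\epsilon\otimes\id\colon C_*(M^E)\otimes R\ra R$$
has a right inverse in $\D_{BH}$. As $e$ is not nilpotent, $k$ is a retract of the complex $R$, and so $\epsilon$ has a right inverse.

For the last statement, restrict to the given subgroup and apply the first statement with $H=E$. A map from the empty space to $BE$ has no homology section.
\end{proof}

\section{The Twisted Loop Space and Its Fundamental Class}\label{sec:loop}

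Let $X$ be the $\ell$-completion of $BK$, let $\iota\colon BK\to X$ be the completion map, and let $\psi=\psi^q\colon X\to X$ be the unstable Adams operation. The \emph{twisted loop space} $L_\psi X$ consists of the paths $\gamma$ in $X$ with $\gamma(1)=\psi(\gamma(0))$. Evaluation at $0$ is a fibration $e_\psi\colon L_\psi X\to X$. Its fiber is equivalent to $\Omega X$, and so has the cohomology of $K$.

We use the following theorem of Friedlander \cite[Thm.~12.2]{friedlander}; see also \cite{fm} and \cite[\S3]{bmo}. Let $\mathcal{O}$ be the ring of Witt vectors of $\overline{\F}_q$, and fix an embedding of $\mathcal{O}$ in $\mathbb{C}$. The maps $G_{\overline{\F}_q}\to G_{\mathcal{O}}\leftarrow G_{\mathbb{C}}$ induce equivalences on the $\ell$-completed \'etale homotopy types of the classifying spaces, and so define a map
$$b\colon BG(\F_q)\ra X.$$
The theorem states that $b$ is the composite of a homology isomorphism $BG(\F_q)\to L_\psi X$ and $e_\psi$.

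By construction, if a subgroup of $G(\F_q)$ lifts to $G(\mathcal{O})$, then the restriction of $b$ to it is induced by the resulting homomorphism to $G(\mathbb{C})$. Let $G$ be as in Theorem~\ref{thm:exist}, let $T\subset K$ be the diagonal torus, and let $W=\Sigma_{n_1}\times\dots\times\Sigma_{n_r}$. The monomial subgroup of $G(\F_q)$ lifts by Teichm\"uller representatives, and is thereby identified with $T[c]\rtimes W\subset K$.

\begin{defn}[{\cite{gl}}]
Let $d=\dim K$. The group $G(\F_q)$ has a fundamental class if restriction to the fiber, $H^d(L_\psi X)\to H^d(\Omega X)\cong k$, is nonzero.
\end{defn}

The last assertion of the following proposition is due to Grodal and Lahtinen \cite{gl}. We include the short proof in our language.

\begin{prop}\label{prop:fund}
The group $G(\F_q)$ has a fundamental class if and only if $b$ has a homology section. In that case $H^*(BG(\F_q))\cong H^*(LBK)$ as graded $H^*(BK)$-modules.
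\end{prop}

\begin{proof}
By Lemma~\ref{lem:formal}(4), $C(b)\simeq C(e_\psi)$. The dual of $C(e_\psi)$ is the algebra $(e_\psi)_*k$. Since $X$ is simply connected, truncation to the top cohomology gives a morphism $(e_\psi)_*k\to k_X[-d]$. Its composite with the multiplication is a perfect pairing, by Poincar\'e duality for $K$. Hence $C(e_\psi)\simeq (e_\psi)_*k[d]$, and
$$[k_X,C(e_\psi)]\cong H^d(L_\psi X).$$
Under this isomorphism, composition with $\epsilon$ is evaluation on the orientation class of the fiber. This proves the first statement.

Let $e\colon LX\to X$ be the free loop fibration, and let $s$ be a homology section of $e_\psi$. Concatenation $LX\times_XL_\psi X\to L_\psi X$ gives a morphism
$$C(e)\xrightarrow{\ \id\otimes s\ }C(e)\otimes C(e_\psi)\ra C(e_\psi).$$
The fibers are connected, so on the homology of a fiber this is concatenation with a single path. It is therefore an equivalence. Mapping into the shifts of $k_X$ gives $H^*(L_\psi X)\cong H^*(LX)$ as $H^*(X)$-modules. Finally, $LBK\to LX$ is a homology isomorphism, since it is one on base and fiber.
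\end{proof}

\begin{cor}\label{cor:monomial}
Let $G$ be as in Theorem~\ref{thm:exist}, and let $\Gamma$ be a subgroup of $T[c]\rtimes W$. If $B\Gamma\to BK$ has a homology section, then $G(\F_q)$ has a fundamental class. The converse holds if the index of $\Gamma$ in $G(\F_q)$ is prime to $\ell$.
\end{cor}

\begin{proof}
The map $\iota$ has acyclic fiber by Lemma~\ref{lem:formal}(4), and so it has a homology section. The composite $B\Gamma\to BK\to X$ factors through $b$. The first statement now follows from Lemma~\ref{lem:formal}(2).

Conversely, suppose that $b$ has a homology section and that the index is prime to $\ell$. By Lemma~\ref{lem:formal}(2) and (3), the map $B\Gamma\to X$ has a homology section, and hence so does its base change $B\Gamma\times_XBK\to BK$. The map $B\Gamma\to B\Gamma\times_XBK$ is a section of a fibration with acyclic fiber. It is thus a homology isomorphism, and Lemma~\ref{lem:formal}(4) applies over $BK$.
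\end{proof}

\section{Definition and Structure of the Parametrized Complex $Q(x)$}\label{sec:Q}

\begin{defn}
For a space $B$ and a class $x\in H^2(B)$, the object $Q(x)\in\D_B$ is defined by the fiber sequence
$$Q(x)\xrightarrow{\ \epsilon\ }k_B\xrightarrow{\ x\ }k_B[2].$$
\end{defn}

The homology of $Q(x)$ is $k$ in degrees $0$ and $1$. If $h$ is a principal circle bundle whose Euler class reduces to $\pm x$, then $C(h)\simeq Q(x)$ compatibly with the augmentations; this is the Gysin sequence. Tensor products of objects $Q(x)$ are augmented, and we call a morphism between them \emph{counital} if it commutes with the augmentations up to homotopy.

When $x$ lifts to an integral class, the diagonal of the circle bundle makes $Q(x)$ a cocommutative coalgebra. We show that part of this structure remains when $x$ only lifts modulo $\ell^2$.

\begin{lem}\label{lem:filt}
Let $F\in\D_{K(\Z,3)}$ have homology in degrees at most $\ell+1$, and let $o\in H^0(K(\Z,3);F)$ restrict to zero at the base point. Let $m$ be the self-map of $K(\Z,3)$ given by multiplication by $\ell$. Then $m^*o=0$ in $H^0(K(\Z,3);m^*F)$.
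\end{lem}

\begin{proof}
The Postnikov filtration of $F$ gives a finite filtration of $H^0(K(\Z,3);F)$, natural under pullback, whose $i$-th graded piece is a subquotient of $H^i(K(\Z,3);H_iF)$ for $0\le i\le\ell+1$. In degrees at most $2\ell$, the mod $\ell$ cohomology of $K(\Z,3)$ is nonzero only for $i=0$ and $i=3$. The class $o$ has positive filtration by hypothesis, so it has filtration at least $3$. The map $m$ induces zero on $H^3$ with coefficients in any $k$-vector space. Thus $m^*o$ has filtration greater than $3$, and it vanishes.
\end{proof}

\begin{prop}\label{prop:comult}
Let $x\in H^2(K(\Z/\ell^2,2))$ be the reduction of the fundamental class. There is a counital morphism $Q(x)\to Q(x)^{\otimes\ell}$ over $K(\Z/\ell^2,2)\times B\Z/\ell$, where $\Z/\ell$ acts trivially on the source and permutes the factors of the target cyclically.
\end{prop}

\begin{proof}
We first work over $K(\Z/\ell,2)\times B\Z/\ell$, with $Q$ the complex of the fundamental class of $K(\Z/\ell,2)$. Let $D$ be the cofiber of the augmentation $Q^{\otimes\ell}\to k$. Its homology lies in degrees $2$ through $\ell+1$. Let $o$ be the composite $Q\to k\to D$. After any base change, a counital morphism $Q\to Q^{\otimes\ell}$ exists exactly when $o$ becomes zero.

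The integral Bocksteins form a pullback square
$$\begin{array}{ccc}
K(\Z/\ell^2,2)\times B\Z/\ell&\ra&K(\Z/\ell,2)\times B\Z/\ell\\[2pt]
\big\downarrow&&\phantom{\theta}\big\downarrow{\scriptstyle\theta}\\[2pt]
K(\Z,3)&\xrightarrow{\ m\ }&K(\Z,3),
\end{array}$$
in which the top map is reduction and both vertical maps have fiber $K(\Z,2)\times B\Z/\ell$. Put $F=\theta_*\underline{\Hom}(Q,D)$. The complex $\underline{\Hom}(Q,D)$ has homology in degrees at most $\ell+1$, and $\theta_*$ preserves this bound. We regard $o$ as an element of $H^0(K(\Z,3);F)$.

The restriction of $o$ to the base point is the obstruction over $K(\Z,2)\times B\Z/\ell$. There $Q$ is the complex of chains on the universal circle bundle. The $\ell$-fold diagonal of that bundle is cyclically equivariant, so this obstruction is zero. Lemma~\ref{lem:filt} gives $m^*o=0$. By base change, $m^*o$ is the obstruction over $K(\Z/\ell^2,2)\times B\Z/\ell$.
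\end{proof}

\begin{cor}\label{cor:comult}
Let $x\in H^2(B)$ be the reduction of a class in $H^2(B;\Z/\ell^2)$.
\begin{itemize}
\item[(1)] The morphism $\id\otimes x\colon Q(x)\to Q(x)[2]$ is zero.
\item[(2)] Let $Y\to B$ be an $n$-sheeted covering, $n\geq 1$, whose structure group is a Sylow $\ell$-subgroup of $\Sigma_n$. Then there is a counital morphism
$$Q(x)\ra\bigotimes_{Y/B}Q(x|_Y).$$
\end{itemize}
\end{cor}

\begin{proof}
Write $Q$ for the universal example over $K(\Z/\ell^2,2)$, and let $\Delta\colon Q\to Q^{\otimes\ell}$ be as in Proposition~\ref{prop:comult}. Forgetting the action and applying $\epsilon$ to $\ell-2$ factors gives a counital morphism $\Delta_2\colon Q\to Q\otimes Q$. The endomorphism $(\id\otimes\epsilon)\Delta_2$ of $Q$ is the identity on $H_0$. It commutes with the Postnikov invariant $x$, which is nonzero in the universal example, so it is also the identity on $H_1$. Hence $\id\otimes\epsilon\colon Q\otimes Q\to Q$ has a right inverse. Since this map is the fiber of $\id\otimes x$, part (1) follows.

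Call a permutation group $P\subset\Sigma_n$ \emph{good} if there is a counital morphism $\Delta_P\colon Q\to Q^{\otimes n}$ over $K(\Z/\ell^2,2)\times BP$. The group $\Sigma_1$ is good. If $P\subset\Sigma_n$ and $P'\subset\Sigma_{n'}$ are good, then the composites
$$Q\xrightarrow{\ \Delta\ }Q^{\otimes\ell}\xrightarrow{\ \Delta_P^{\otimes\ell}\ }(Q^{\otimes n})^{\otimes\ell},\qquad
Q\xrightarrow{\ \Delta_2\ }Q\otimes Q\xrightarrow{\ \Delta_P\otimes\Delta_{P'}\ }Q^{\otimes n}\otimes Q^{\otimes n'}$$
show that $P\wr\Z/\ell$ and $P\times P'$ are good. A Sylow $\ell$-subgroup $P$ of $\Sigma_n$ is a product of iterated wreath products of $\Z/\ell$, so it is good. Part (2) follows by pulling $\Delta_P$ back along the map $B\to K(\Z/\ell^2,2)\times BP$ that classifies the lift of $x$ and the covering.
\end{proof}

We now apply this to the monomial subgroup. Write $K=\big(\prod_jU(n_j)\big)/Z$, where $Z$ is a subtorus of the center $U(1)^r$. Let $I=I_1\sqcup\dots\sqcup I_r$ index the diagonal entries, so that $T=U(1)^I/Z$. Let $P=P_1\times\dots\times P_r$ be a Sylow $\ell$-subgroup of $W$.

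\begin{prop}\label{prop:torus}
If $\ell^2$ divides $c$, then $B(T[c]\rtimes P)\to B(T\rtimes P)$ has a homology section.
\end{prop}

\begin{proof}
Put $\tilde N=U(1)^I\rtimes P$ and $\hat N=\tilde N/Z[c]$. The group $\hat N$ acts transitively on the space $U(1)^I$ by
$$(t,\sigma)\cdot y=t^c\,\sigma(y).$$
The stabilizer of $1$ is $(\mu_c^I/Z[c])\rtimes P$. This equals $T[c]\rtimes P$, because $Z$ is divisible. The map in the statement therefore factors as
$$B(T[c]\rtimes P)\xrightarrow{\ g\ }B\hat N\xrightarrow{\ \pi\ }B(T\rtimes P),$$
where $g$ has fiber $U(1)^I$ and $\pi$ has fiber $B(Z/Z[c])$.

The central extension $\tilde N\to\hat N$ has a class in $H^2(B\hat N;Z[c])$. For a character $\chi$ of $Z$, let $x(\chi)\in H^2(B\hat N)$ be the image of this class under $Z[c]\xrightarrow{\chi}\Z/c\to k$. The class $x(\chi)$ is additive in $\chi$, and it lifts modulo $\ell^2$ because $\ell^2$ divides $c$. Let $\chi_1,\dots,\chi_r$ be the coordinates of $Z\subset U(1)^r$, and put $x_j=x(\chi_j)$.

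Let $Y_j\to B\hat N$ be the covering associated with the $\hat N$-set $I_j$, and let $Y$ be the disjoint union of the $Y_j$. The map $g$ is the fiberwise product $\prod_{Y/B\hat N}h$ of a principal circle bundle $h$ over $Y$. The component of $Y_j$ through $i\in I_j$ is the classifying space of the stabilizer of $i$, and there $h$ is the bundle of the character $t_i^c$. Over this stabilizer, the coordinate $t_i$ identifies the pushout of $\tilde N$ along $\chi_j\colon Z[c]\to\mu_c$ with the pullback of
$$1\ra\mu_c\ra U(1)\xrightarrow{\ c\ }U(1)\ra 1$$
along $t_i^c$. Thus the Euler class of $h$ reduces on $Y_j$ to $\pm x_j|_{Y_j}$. By \eqref{eq:kunneth} and Corollary~\ref{cor:comult}(2), we obtain a counital morphism
\begin{equation}\label{eq:first}
\bigotimes_{j=1}^rQ(x_j)\ra\bigotimes_{j=1}^r\ \bigotimes_{Y_j/B\hat N}Q(x_j|_{Y_j})\simeq C(g).
\end{equation}

The $\chi_j$ generate the character group of $Z$. Choose $J\subset\{1,\dots,r\}$ so that the $\chi_j$ with $j\in J$ form a basis of this group modulo $\ell$, and put $Q_J=\bigotimes_{j\in J}Q(x_j)$. Every $x_i$ is a linear combination of the $x_j$ with $j\in J$, so it acts as zero on $Q_J$ by Corollary~\ref{cor:comult}(1). It then also acts as zero on the tensor product of $Q_J$ with any object $F$, and so $Q_J\otimes F\otimes Q(x_i)\to Q_J\otimes F$ has a right inverse. Adding the remaining factors one at a time gives a counital morphism
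\begin{equation}\label{eq:second}
Q_J\ra\bigotimes_{j=1}^rQ(x_j).
\end{equation}

On the fiber $B(Z/Z[c])$ of $\pi$, the class $x_j$ restricts, up to sign, to the first Chern class of the character $\chi_j^c$. Hence the cohomology of this fiber is the polynomial ring on the $x_j$ with $j\in J$. The dual of a fiber of $\pi_!Q_J$ is the Koszul complex of this ring on its generators. It follows that $\pi_!Q_J\to\pi_!k\to k$ is an equivalence. Applying $\pi_!$ to \eqref{eq:second} and \eqref{eq:first} now gives a morphism
$$k\simeq\pi_!Q_J\ra\pi_!C(g)=C(\pi g)$$
that is right inverse to the augmentation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The fiber $K/(T\rtimes P)$ of $B(T\rtimes P)\to BK$ has Euler characteristic $|W|/|P|$, which is prime to $\ell$. By Lemma~\ref{lem:formal} and Proposition~\ref{prop:torus}, the composite $B(T[c]\rtimes P)\to BK$ has a homology section. Corollary~\ref{cor:monomial} gives the fundamental class, and Proposition~\ref{prop:fund} gives the isomorphism.
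\end{proof}

\section{The Torus Bundle over $B(T\rtimes A)$}\label{sec:obstruction}

In this section $\ell$ is odd, $\ell$ divides $c$, $n=\ell^2m$, and $K=PU(n)$. Let $A=(\Z/\ell)^2$. We index the coordinates by $I=A\times\{1,\dots,m\}$, so that $A$ is a subgroup of $\Sigma_n$ acting freely on $I$.

\begin{lem}\label{lem:central}
If $B(T[c]\rtimes\Sigma_n)\to BK$ has a homology section, then so does $B(T[c]\rtimes A)\to B(T\rtimes A)$.
\end{lem}

\begin{proof}
Put $\Gamma=T[c]\rtimes\Sigma_n$ and $H=T\rtimes A$, and let $\zeta$ be a primitive $\ell$-th root of unity. Let $E\subset T[\ell]$ be the image of the diagonal matrices $f(a,j)=\chi(a)\zeta_j$, where $\chi\in\Hom(A,\mu_\ell)$ and $\zeta_1,\dots,\zeta_m\in\mu_\ell$.

We first check that $H$ is the centralizer of $E$ in $K$. It clearly centralizes $E$. A unitary matrix that commutes with every $f$ up to a scalar permutes their common eigenspaces, which are the coordinate lines. So it is monomial, and its permutation $\sigma$ makes every $(f\circ\sigma)/f$ constant. If $m>1$, take $f$ equal to $\zeta$ on $A\times\{j\}$ and to $1$ elsewhere. The constant must preserve the set $\{1,\zeta\}$, so it is $1$, because $\ell$ is odd. Thus $\sigma$ preserves each $A\times\{j\}$. Taking $f=\chi$ then shows that $\sigma$ is translation by an element of $A$.

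Let $M=K/\Gamma$, so that $M_{hK}\simeq B\Gamma$. By base change and Lemma~\ref{lem:local}, the map $(M^E)_{hH}\to BH$ has a homology section. There are finitely many homomorphisms $E\to\Gamma$, so $M^E$ is a finite disjoint union of $H$-orbits. The components of the section have augmentations summing to $1$. Hence $O_{hH}\to BH$ has a homology section for at least one orbit $O$. By Lemma~\ref{lem:local} again, $T[\ell]$ fixes a point $g\Gamma$ of $O$.

Lift $g$ to $U(n)$, and let $d_i$ be the diagonal matrix with entry $\zeta$ at $i\in I$ and $1$ elsewhere. Then $g^{-1}d_ig$ is a monomial matrix of order $\ell$ with two distinct eigenvalues. If its permutation were nontrivial, it would contain an $\ell$-cycle, and there would be at least $\ell\ge3$ distinct eigenvalues. So $g^{-1}d_ig$ is diagonal, and its $\zeta$-eigenspace is a coordinate line. As this holds for all $i$, the matrix $g$ is monomial, and $g\in T\Gamma$. Therefore $O=H\Gamma/\Gamma=H/(T[c]\rtimes A)$.
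\end{proof}

The following relation is the standard expression of an Evens norm \cite{evens} in terms of Steenrod operations.

\begin{lem}\label{lem:steenrod}
There are nonzero constants $\lambda,\lambda'\in k$, depending only on $\ell$, with the following property. Let $\Gamma$ be a finite group, let $v\in H^1(B\Gamma)=\Hom(\Gamma,\Z/\ell)$ be nonzero, and put $\eta=\beta v$. If $x\in H^2(B\Gamma)$ restricts to zero on the kernel of $v$, then
$$x^\ell=\lambda\,\eta^{\ell-1}x+\lambda'\,\eta^{\ell-2}v\,\beta x.$$
\end{lem}

\begin{proof}
Let $\mathcal{P}(x)\in H^{2\ell}(B(\Gamma\wr\Z/\ell))$ be the external power of $x$. By the construction of the reduced powers \cite[Ch.~VII]{steenrod}, its restriction to the diagonal subgroup $\Gamma\times\Z/\ell$ is a linear combination of $x^\ell$, $\eta^{\ell-1}x$ and $\eta^{\ell-2}v\,\beta x$ with universal nonzero coefficients. Here $v$ and $\eta$ denote the standard classes on $\Z/\ell$. Pull back further along $\gamma\mapsto(\gamma,\dots,\gamma;v(\gamma))$. Conjugation by a tuple of coset representatives for $\ker v$ carries this homomorphism into $(\ker v)\wr\Z/\ell$, where $\mathcal{P}(x)$ restricts to $\mathcal{P}(0)=0$.
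\end{proof}

\begin{prop}\label{prop:obstruction}
If $\ell^2$ does not divide $c$, then $B(T[c]\rtimes A)\to B(T\rtimes A)$ has no homology section.
\end{prop}

\begin{proof}
Put $H=T\rtimes A$ and $\Gamma=T[c]\rtimes A$. The central extension $U(1)^I\rtimes A$ of $H$ by $U(1)$ has a class in $H^3(BH;\Z)$; let $z\in H^3(BH)$ be its reduction. The central extension $\mu_c^I\rtimes A$ of $\Gamma$ by $\mu_c$ has a class in $H^2(B\Gamma;\Z/c)$; let $x\in H^2(B\Gamma)$ be its reduction. The integral Bockstein of the second class is, up to sign, the restriction of the first, so
\begin{equation}\label{eq:bockstein}
\beta x=\pm(c/\ell)\,z|_\Gamma .
\end{equation}
The coefficient is nonzero in $k$ by hypothesis. Also $x|_{T[c]}=0$, because a coordinate splits the diagonal $\mu_c\to\mu_c^I$.

For $a\in A$ nonzero, put $H_a=T\rtimes\langle a\rangle$. Let $v\in H^1(B\langle a\rangle)$ be the class with $v(a)=1$, and let $\eta=\beta v$. We claim that
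\begin{equation}\label{eq:nonzero}
\eta^{\ell-2}vz\neq0\quad\text{in }H^{2\ell}(BH_a).
\end{equation}
Choose $\chi\in\Hom(A,\mu_\ell)$ with $\chi(a)\neq1$. The diagonal matrix $\chi$ and the permutation matrix $a$ generate an extraspecial group of order $\ell^3$, whose image in $H_a$ is $\langle\chi\rangle\times\langle a\rangle$. On this image, $z$ is a nonzero multiple of $\beta(uv)$, where $u$ generates $H^1(B\langle\chi\rangle)$. Since $\eta^{\ell-2}v\,\beta(uv)=\eta^{\ell-1}uv$, the claim follows.

Suppose that a homology section exists. With the notation of \eqref{eq:int}, put
$$\textstyle y_1=\int x\in H^2(BH),\qquad y_\ell=\int x^\ell\in H^{2\ell}(BH).$$
The base changes of $B\Gamma\to BH$ to $BT$ and to $BH_a$ have total spaces $BT[c]$ and $B(T[c]\rtimes\langle a\rangle)$. The first base change shows that $y_1$ and $y_\ell$ restrict to zero on $T$. For the second, we integrate the relation of Lemma~\ref{lem:steenrod} and use \eqref{eq:bockstein}. This gives
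\begin{equation}\label{eq:moments}
y_\ell|_{H_a}=\lambda\,\eta^{\ell-1}y_1|_{H_a}+\kappa\,\eta^{\ell-2}vz,
\end{equation}
where $\kappa\in k$ is nonzero and independent of $a$.

Consider the Serre spectral sequence
$$E_2^{i,2j}=H^i(A;\operatorname{Sym}^jV)\Longrightarrow H^{i+2j}(BH),\qquad V=H^2(BT).$$
The odd rows vanish, so $y_1$ is inflated from $A$. Let $w$ be an integer that is a primitive root modulo $\ell$, and let $\rho$ be the endomorphism $(t,a)\mapsto(t^w,a)$ of $H$. It preserves $T$ and each $H_a$, and it acts on $E_2^{i,2j}$ by $w^j$. It lifts to $U(1)^I\rtimes A$, acting by the $w$-th power on the central circle, so $\rho^*z=wz$. We use a prime to denote the generalized eigenspace of $\rho^*$ for the eigenvalue $w$, and also the projection onto it. This projection commutes with restriction to $T$ and $H_a$. Since $w\neq1$ in $k$, equation \eqref{eq:moments} gives
\begin{equation}\label{eq:projected}
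y_\ell'|_{H_a}=\kappa\,\eta^{\ell-2}vz,\qquad y_\ell'|_T=0.
\end{equation}

Only the rows with $j\equiv1\bmod(\ell-1)$ contribute to the primed spaces. Thus $H^3(BH)'\cong E_\infty^{1,2}$, and the graded pieces of $H^{2\ell}(BH)'$ are $E_\infty^{0,2\ell}$ and $E_\infty^{2\ell-2,2}$. In particular, the kernel of restriction to $T$ on $H^{2\ell}(BH)'$ is identified with $E_\infty^{2\ell-2,2}$. Now $V$ sits in an exact sequence
$$0\ra V\ra k^I\ra k\ra0$$
whose middle term is a free $kA$-module. If $\delta\in H^1(A;V)$ is its class, then multiplication by $\delta$ maps $H^i(BA)$ onto $E_2^{i+1,2}$ for every $i\geq0$. The class $z$ is nonzero by \eqref{eq:nonzero}, so it is represented by a nonzero multiple of $\delta$. By multiplicativity of the spectral sequence, it follows that
$$y_\ell'=gz\quad\text{for some }g\in H^{2\ell-3}(BA).$$

For $a\in A$, define $\varphi(a)\in k$ by requiring that $g$ pull back to $\varphi(a)\eta^{\ell-2}v$ along the homomorphism $\Z/\ell\to A$ that sends $1$ to $a$. The class $g$ is a sum of products of one class in $H^1(BA)$ with $\ell-2$ Bocksteins of such classes. Hence $\varphi$ is a homogeneous polynomial of degree $\ell-1$ on $A=\F_\ell^2$. In each of its monomials some variable has exponent less than $\ell-1$, so
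$$\sum_{a\in A}\varphi(a)=0.$$
On the other hand $\varphi(0)=0$, while \eqref{eq:nonzero} and \eqref{eq:projected} give $\varphi(a)=\kappa$ for every $a\neq0$. The sum is therefore $(\ell^2-1)\kappa=-\kappa\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The congruence is sufficient by Theorem~\ref{thm:exist}. Conversely, suppose that $\PGL_n(\F_q)$ has a fundamental class. Since $\ell$ is odd and divides $q-1$, the integers $q^i-1$ and $i(q-1)$ have the same $\ell$-adic valuation for every $i\geq1$. So the monomial subgroup $T[c]\rtimes\Sigma_n$ has index prime to $\ell$ in $\PGL_n(\F_q)$. By Corollary~\ref{cor:monomial} and Lemma~\ref{lem:central}, the map $B(T[c]\rtimes A)\to B(T\rtimes A)$ has a homology section. Proposition~\ref{prop:obstruction} then shows that $\ell^2$ divides $q-1$.
\end{proof}

\end{document}
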